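\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\scG}{\mathscr G}
\newcommand{\frh}{\mathfrak h}
\newcommand{\bbC}{\mathbb C}
\newcommand{\bbR}{\mathbb R}
\newcommand{\bbT}{\mathbb T}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\rme}{\mathrm e}
\newcommand{\rmi}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\uDiff}{\overline{\mathrm{Diff}_+(S^1)}}
\newcommand{\uMob}{\overline{\mathrm{M\ddot ob}}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
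\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{A short proof of the lattice classification of\\ two-dimensional extensions of Heisenberg nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\frh$ be a finite-dimensional real Hilbert space, split into a chiral and an antichiral part.
Adamo, Giorgetti and Tanimoto proved that the conformal extensions of the two-dimensional Heisenberg net of $\frh$
with a discrete set of charges correspond to the lattices in $\frh$ which are even for the indefinite form of the splitting.
We give a short proof of both existence and uniqueness.
Each charged operator of an extension is defined directly by the vector that it creates from the vacuum,
and a single exchange relation yields locality, evenness and multiplicity one.

The proof does not use discreteness. It shows that the conformal extensions
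which are direct sums of charged sectors are classified by the even subgroups of $\frh$.
\end{abstract}

\section{Introduction}
In the operator-algebraic approach, a two-dimensional conformal field theory is a net of von Neumann algebras
extending the tensor product of two chiral nets \cite{KL04}.
When the chiral nets are not rational, the extension may have infinite index, and a complete list of extensions is rarely available.
The Heisenberg nets are a natural test case, since their sectors are automorphisms labelled by a charge in a real Hilbert space $\frh$.

On the circle, the extensions of a single current were classified by Buchholz, Mack and Todorov \cite{BMT88}.
Nets associated with positive-definite even lattices have been obtained from Segal's torus loop groups \cite{Seg81,DX06,Bis12}
and as twisted crossed products \cite{BK24}.
In two dimensions, an orthogonal projection $p$ on $\frh$ separates the chiral currents from the antichiral ones
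and defines an indefinite form $(\cdot|\cdot)$.
Examples of extensions appear in \cite{MTW18,AGT23}, and in \cite{Mor23} for full vertex algebras.
Adamo, Giorgetti and Tanimoto constructed a conformal extension $\cA_Q$ for every lattice $Q\subset\frh$, of any rank,
which is even for $(\cdot|\cdot)$ \cite[Theorem 3.2]{AGT25}.
They also proved that a conformal extension is equivalent to some $\cA_Q$ if it is a direct sum of sectors
whose charges form a discrete set \cite[Theorem 5.5]{AGT25}.

Their construction rests on covariance cocycles and the DHR braiding.
Their classification, modelled on \cite{BMT88}, picks a charged operator from an Arveson spectral subspace,
turns it into an isometry by polar decomposition and the type III property, and then corrects it to a shift operator.
A separate argument with analytic continuation in the translations excludes multiplicities.

Here we prove both theorems without these tools, and without discreteness (Theorems \ref{th:construction} and \ref{th:classification}).
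We write the Hilbert space as $\cF\otimes\cK$, where $\cF$ is the Fock space and $\cK$ is a multiplicity space graded by the charge.
There are two main steps. First, let $c,d$ be operators on $\cK$ with charges $\alpha,\beta$.
They can be moved to spacelike separated regions by explicit Weyl operators, and an integration by parts shows that they then commute exactly when
\[
 cd=\rme^{\rmi\pi(\alpha|\beta)}dc.
\]
This gives the construction. Second, in any extension, a unit vector $\xi\in\cK$ of definite charge
defines a state which coincides with the vacuum on the commutant of a local algebra.
It is therefore created from the vacuum by a unique local isometry $c_\xi$, and this isometry acts on $\cK$ alone, with no correction needed.
The displayed relation for the $c_\xi$ gives evenness and multiplicity one in a line each, and it determines the cocycle.

The passage from such a state to a local isometry goes back to Licht \cite{Lic63}.
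Averages over a gauge group and Hilbert spaces of charged isometries are classical tools of superselection theory \cite{DHR69,DR72}.
Our charged Weyl operators are the two-dimensional version of those of \cite{Seg81,BMT88}.
We keep from \cite{BMT88,AGT25} the arguments for relative locality and for the gauge action and its fixed points
(Lemmas \ref{lm:relative} and \ref{lm:components}), and the use of the triviality of symmetric cocycles, and we prove them again.
The only results on conformal nets that we quote are the standard properties (H1)--(H3) below,
which concern the Heisenberg net itself and are also the starting point of \cite{AGT25}.
We do not discuss continuous charge spectrum, nor the braided equivalences and Wightman fields studied in \cite{AGT25}.

Section \ref{sec:prelim} fixes the definitions and states the quoted facts.
Section \ref{sec:construction} contains the exchange relation and the construction of $\cA_Q$,
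and Section \ref{sec:classification} contains the classification.

\section{Preliminaries}\label{sec:prelim}
\subsection{Two-dimensional conformal nets}
Let $S^1=\bbR/2\pi\bbZ$. A \textbf{rectangle} is a product $O=I_+\times I_-$ of non-empty, non-dense open intervals of $S^1$.
We put $O':=I_+'\times I_-'$, where $I_\pm'$ is the interior of $S^1\setminus I_\pm$.
Minkowski space is identified with $(-\pi,\pi)^2\subset\bbR^2$ through compactified lightray coordinates,
and a \textbf{double cone} is a rectangle whose closure lies in it.
For double cones we write $O_1\prec O_2$ if $I_{1,+}<I_{2,+}$ and $I_{1,-}>I_{2,-}$.
Spacelike separation means $O_1\prec O_2$ or $O_2\prec O_1$.

An element $\gamma=\gamma_+\times\gamma_-$ of $\scG:=\uDiff\times\uDiff$ is a pair of increasing diffeomorphisms of $\bbR$
commuting with the translation $R_{2\pi}$.
It is \textbf{supported} in a rectangle $O$ if $\gamma_\pm(t)=t$ whenever $t \bmod 2\pi$ is outside some compact subset of $I_\pm$.
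Elements supported in rectangles generate $\scG$, and any double cone is mapped onto any other by an element of $\scG$.

A \textbf{two-dimensional conformal net} $(\cB,U,\Omega)$ consists of von Neumann algebras $\cB(O)$ on a Hilbert space, one for each double cone,
a strongly continuous projective unitary representation $U$ of $\scG$, taken to be a true representation on $\uMob\times\uMob$,
and a unit vector $\Omega$, subject to the following axioms.
\begin{enumerate}[{(2dCN}1{)}]
 \item \textbf{Isotony:} $\cB(O)$ increases with $O$.
 \item \textbf{Locality:} $\cB(O_1)$ and $\cB(O_2)$ commute if $O_1\prec O_2$.
 \item \textbf{Covariance:} $\Ad U(\gamma)(\cB(O))=\cB(\gamma O)$ if $O$ and $\gamma O\subset\bbR^2$ are double cones,
 and $U(\gamma)$ commutes with $\cB(O)$ if $\gamma$ fixes $O$ pointwise.
 \item \textbf{Positive energy:} both lightlike translations have positive generators.
 \item \textbf{Vacuum:} the $\uMob\times\uMob$-invariant vectors are the multiples of $\Omega$, and $\Omega$ is cyclic for every $\cB(O)$.
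 \item \textbf{Extension to the cylinder:} $U(R_{2\pi}\times R_{-2\pi})=\one$.
\end{enumerate}
Other regions receive the algebra generated by the double cones that they contain. By locality, $\Omega$ is separating for every $\cB(O)$.
In \cite{AGT25} the equality in (2dCN3) is required only for $\gamma$ near the identity. This is equivalent,
since it makes $\Ad U(\gamma_t)^*(\cB(\gamma_tO))$ locally constant along the path $\gamma_t=(1-t)\id+t\gamma$.

\subsection{The Heisenberg net and its representations}\label{sec:Heisenberg}
Let $\frh$ be a finite-dimensional real Hilbert space with scalar product $(\cdot,\cdot)$, and $p$ an orthogonal projection. We set
\[
 \alpha_+:=p\alpha,\qquad \alpha_-:=(1-p)\alpha,\qquad (\alpha|\beta):=(\alpha_+,\beta_+)-(\alpha_-,\beta_-).
\]
For $\frh$-valued functions we write
\[
 (f,g):=\frac1{2\pi}\int_{-\pi}^{\pi}(f(t),g(t))\,dt,\qquad \gamma f:=f_+\circ\gamma_+^{-1}+f_-\circ\gamma_-^{-1},
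\]
and we say that $f$ is \textbf{supported} in $I_+\times I_-$ if $\supp f_\pm\subset I_\pm$.
The symbol $\doteq$ denotes equality up to a phase.

Let $\cF$ be the tensor product of the vacuum Fock spaces of the currents of $p\frh$ and of $(1-p)\frh$,
with vacuum $\Omega_0$ and projective representation $U_0$ of $\scG$.
The Weyl operators $W_0(f)=\rme^{\rmi J(f_+)}\otimes\rme^{\rmi J(f_-)}$, $f\in C^\infty(S^1,\frh)$, satisfy
\begin{equation}\label{eq:Weyl}
 W_0(f)W_0(g)=\rme^{\frac{\rmi}{2}(f',g)}W_0(f+g),
\end{equation}
and $W_0(s)=\one$ for constant $s\in\frh$.
The \textbf{Heisenberg net} assigns to a rectangle $O$ the von Neumann algebra $\cA_0(O)$ generated by the $W_0(f)$ with $f$ supported in $O$.

Fix a double cone $D=I\times I$ and a real $h\in C^\infty(S^1)$ with $\supp h\subset I$ and $\int_{-\pi}^\pi h=2\pi$.
The sector of charge $\lambda\in\frh$ is given by the automorphisms
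$\sigma_\lambda(W_0(f))=\rme^{\rmi(\lambda h,f)}W_0(f)$ of the algebras $\cA_0(O)$ \cite{BMT88}.
A direct sum of such sectors, with arbitrary multiplicities, is described by a graded Hilbert space
$\cK=\bigoplus_{\lambda\in\frh}\cK_\lambda$, where $\cK_\lambda$ may be zero:
\begin{equation}\label{eq:tau}
 \cH=\cF\otimes\cK,\qquad \cH_\lambda=\cF\otimes\cK_\lambda,\qquad \tau=\bigoplus_\lambda\sigma_\lambda\otimes\one_{\cK_\lambda}.
\end{equation}
For every $f\in C^\infty(S^1,\frh)$ put
\begin{equation}\label{eq:W}
 W(f):=\bigoplus_\lambda\rme^{\rmi(\lambda h,f)}W_0(f)\otimes\one_{\cK_\lambda}.
\end{equation}
These operators satisfy \eqref{eq:Weyl}, and those with $f$ supported in $O$ generate $\cA(O):=\tau(\cA_0(O))$.
Since $\supp h\subset I$, we have $\cA(D')=\cA_0(D')\otimes\one$.

We use the following facts, each obtained by applying a known chiral statement to the two tensor factors.
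\begin{enumerate}[{(H}1{)}]
 \item The $W_0(f)$ act irreducibly on $\cF$. For each rectangle $O$, the vector $\Omega_0$ is cyclic for $\cA_0(O)$,
 and Haag duality $\cA_0(O)'=\cA_0(O')$ holds. See \cite{BMT88} and \cite[Theorem 2.19]{GF93}.
 \item There is a unique strongly continuous projective representation $U$ of $\scG$ on $\cH$ such that
 $U(\gamma)\doteq\tau(U_0(\gamma))\in\cA(O)$ whenever $\gamma$ is supported in a rectangle $O$.
 It satisfies $\Ad U(\gamma)(W(f))=W(\gamma f)$.
 See \cite[Proposition 6.4]{CKLW18} for the vacuum sector and \cite[Theorem 2.2]{Gui21} for the others.
 The latter theorem represents the same central extension in all sectors, so the direct sum can be formed.
 \item The group $\uMob\times\uMob$ preserves each $\cH_\lambda$, acts there with positive energy, and acts by $U_0\otimes\one$ on $\cH_0$.
 By the Sugawara formula, the two rotation generators on $\cH_\lambda$ have spectra in $\frac12(\lambda_\pm,\lambda_\pm)+\bbZ_{\ge0}$ \cite{BMT88}.
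 In particular, the space of invariant vectors is $\Omega_0\otimes\cK_0$, and
 $U(R_{2\pi}\times R_{-2\pi})=\rme^{\rmi\pi(\lambda|\lambda)}$ on $\cH_\lambda$.
\end{enumerate}

\subsection{Conformal extensions}\label{sec:extensions}
An \textbf{extension} of $\cA_0$ is a two-dimensional conformal net $(\cB,U_\cB,\Omega)$ together with a representation $\tau$ of $\cA_0$ on its Hilbert space,
such that $\tau(\cA_0(O))\subset\cB(O)$ for all double cones, and $(\tau,U_\cB,\Omega)$ restricts to a copy of $(\id,U_0,\Omega_0)$
on the subspace generated by $\tau$ from $\Omega$.
It is \textbf{conformal} if $U_\cB(\gamma)\in\tau(\cA_0(O))$ whenever $\gamma$ is supported in a rectangle $O$.
Restricting to the subspace just mentioned, we then see that $U_\cB(\gamma)\doteq\tau(U_0(\gamma))$.
Hence, if $\tau$ has the form \eqref{eq:tau}, then $U_\cB$ is the representation $U$ of (H2).

Two extensions are \textbf{unitarily equivalent} if one unitary intertwines their local algebras, their representations of $\scG$,
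their vacua and their representations $\tau$. This is the stronger of the two notions in \cite[Section 4.2]{AGT25}.

\section{Two-dimensional extensions}\label{sec:construction}
\subsection{Charged Weyl operators}
In this subsection $\cK$ is any graded Hilbert space as in \eqref{eq:tau}.
A bounded operator on $\cK$ has \textbf{charge} $\alpha$ if it maps each $\cK_\lambda$ into $\cK_{\lambda+\alpha}$, and likewise on $\cH$.
We identify an operator $c$ on $\cK$ with $\one\otimes c$. If it has charge $\alpha$, then by \eqref{eq:W}
\begin{equation}\label{eq:Wc}
 W(f)c=\rme^{\rmi(\alpha h,f)}cW(f).
\end{equation}

A \textbf{step} of charge $\alpha$ in a double cone $O$ is a smooth function $F:\bbR\to\frh$
such that $F'$ is supported in $O$, $F(-\pi)=0$ and $F(\pi)=2\pi\alpha$.
There are steps of every charge in every double cone. With $H(t):=\int_{-\pi}^th$ on $[-\pi,\pi]$, extended by constants, $\alpha H$ is a step in $D$.
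If $F$ is a step in $O$ and $\gamma O$ is a double cone, then $\gamma F$ is a step in $\gamma O$.
The difference of two steps of the same charge has compact support in $(-\pi,\pi)$, and we view it as a function on $S^1$.
For $F$ and $c$ of charge $\alpha$, we can therefore define
\[
 \psi(F,c):=W(\alpha H-F)\,c.
\]
From \eqref{eq:Weyl} and \eqref{eq:Wc} we get
\begin{equation}\label{eq:Wpsi}
 W(f)\psi(F,c)=\rme^{\rmi(F',f)}\psi(F,c)W(f).
\end{equation}

\begin{lemma}\label{lm:exchange}
 Let $F,G$ be steps of charges $\alpha,\beta$ in double cones $O_1\prec O_2$, and let $c,d$ be operators on $\cK$ of charges $\alpha,\beta$.
 Then $\psi(F,c)$ commutes with $\psi(G,d)$ if and only if $cd=\rme^{\rmi\pi(\alpha|\beta)}dc$.
\end{lemma}
\begin{proof}
 Put $f=\alpha H-F$ and $g=\beta H-G$. By \eqref{eq:Wpsi} and \eqref{eq:Wc}, respectively,
 \begin{align*}
  \psi(F,c)\psi(G,d)&=\rme^{-\rmi(F',g)}W(g)W(f)\,cd,\\
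  \psi(G,d)\psi(F,c)&=\rme^{-\rmi(\beta h,f)}W(g)W(f)\,dc.
 \end{align*}
 These agree if and only if $cd=\rme^{\rmi\theta}dc$, where
 \begin{align*}
  \theta=(F',g)-(\beta h,f)
  &=\bigl[(F',\beta H)+(F,\beta H')\bigr]-(\beta H',\alpha H)-(F',G)\\
  &=2\pi(\alpha,\beta)-\pi(\alpha,\beta)-2\pi(\alpha_-,\beta_-)=\pi(\alpha|\beta).
 \end{align*}
 Here the first two terms are integrals of total derivatives. For the third we used that
 $G_+=0$ on $\supp F_+'$ and $G_-=2\pi\beta_-$ on $\supp F_-'$.
\end{proof}

\begin{lemma}\label{lm:covariance}
 Let $F$ be a step in $O$, let $c$ be an operator on $\cK$ of the same charge, and let $\gamma\in\scG$.
 \begin{enumerate}[(i)]
  \item If $\gamma$ fixes $O$ pointwise, then $U(\gamma)$ commutes with $\psi(F,c)$.
  \item If $\gamma O$ is a double cone, then $\Ad U(\gamma)(\psi(F,c))\doteq\psi(\gamma F,c)$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 (i) The function $F$ is a step in some $O_1$ with $\overline{O_1}\subset O$, and $\gamma$ is supported in $O_1'$.
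 So $U(\gamma)$ lies in $\cA(O_1')$, which commutes with $\psi(F,c)$ by \eqref{eq:Wpsi}.

 (ii) By (i), both sides depend only on $\gamma|_O$, so we may assume that $\gamma$ is supported in a double cone $\tilde O$.
 Take a step $F_1$, of the same charge as $F$, in a double cone contained in $\tilde O'$.
 Then $\gamma F_1=F_1$, and $U(\gamma)$ commutes with $\psi(F_1,c)$ by (i).
 As $\psi(F,c)\doteq W(F_1-F)\psi(F_1,c)$ by \eqref{eq:Weyl}, we obtain
 \[
  \Ad U(\gamma)(\psi(F,c))\doteq W(F_1-\gamma F)\psi(F_1,c)\doteq\psi(\gamma F,c).\qedhere
 \]
\end{proof}

\subsection{Twisted shifts}
An additive subgroup $Q\subset\frh$ is \textbf{even} if $(\alpha|\alpha)\in2\bbZ$ for all $\alpha\in Q$.
The discrete even subgroups are the even lattices, of any rank.
By polarization $(\cdot|\cdot)$ is integral on an even subgroup, and modulo $2$ it is an alternating form on the $\bbZ/2\bbZ$-vector space $Q/2Q$.
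Choose a totally ordered family $(v_i)$ in $Q$ whose classes form a basis of that space.
As in \cite[Section 5.5]{Kac98}, let $\epsilon:Q\times Q\to\{\pm1\}$ be the bimultiplicative map for which
$\epsilon(v_i,v_j)$ equals $(-1)^{(v_i|v_j)}$ if $i<j$, $(-1)^{(v_i|v_i)/2}$ if $i=j$, and $1$ if $i>j$.
Then $\epsilon(\alpha,\beta)=(-1)^{(\alpha|\beta)}\epsilon(\beta,\alpha)$, as one checks on the basis.
Hence the unitaries on $\ell^2(Q)$ defined by $e_\alpha\delta_\lambda:=\epsilon(\alpha,\lambda)\delta_{\alpha+\lambda}$ satisfy
\begin{equation}\label{eq:e}
 e_\alpha e_\beta=\epsilon(\alpha,\beta)e_{\alpha+\beta}=(-1)^{(\alpha|\beta)}e_\beta e_\alpha.
\end{equation}

\subsection{Construction of the nets}
Let $Q$ be an even subgroup. Take $\cK=\ell^2(Q)$ with $\cK_\lambda=\bbC\delta_\lambda$ for $\lambda\in Q$,
let $\tau,U$ be as in Section \ref{sec:Heisenberg}, and put $\Omega:=\Omega_0\otimes\delta_0$. For a double cone $O$, define
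\[
 \cA_Q(O):=\{\psi(F,e_\alpha):\ \alpha\in Q,\ F\text{ a step of charge }\alpha\text{ in }O\}''.
\]
The steps of charge $0$ give $\cA(O)\subset\cA_Q(O)$.
If $F$ is a step of charge $\alpha$ in $D$, then $\alpha H-F$ is supported in $D$. Therefore
\begin{equation}\label{eq:AQD}
 \cA_Q(D)=\cA(D)\vee\{e_\alpha:\alpha\in Q\}''.
\end{equation}
For a lattice, the net of \cite{AGT25} is defined by \eqref{eq:AQD} and covariance, so the next theorem concerns the same net.

\begin{theorem}\label{th:construction}
 For every even subgroup $Q\subset\frh$, the triple $(\cA_Q,U,\Omega)$ is a two-dimensional conformal net and a conformal extension of $\cA_0$.
\end{theorem}
\begin{proof}
 Isotony holds by definition. The other axioms are verified as follows.
 \begin{itemize}
  \item (2dCN2): the generators of spacelike separated algebras commute by Lemma \ref{lm:exchange} and \eqref{eq:e}. This suffices because they are unitary.
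  \item (2dCN3): apply Lemma \ref{lm:covariance} to $\gamma$ and $\gamma^{-1}$.
  \item (2dCN4), (2dCN6) and the uniqueness of the vacuum follow from (H3), since $Q$ is even and $\cK_0=\bbC\delta_0$.
  \item Cyclicity: $\cA(O)\Omega$ is dense in $\cH_0$ by (H1), and $\psi(F,e_\alpha)$ maps $\cH_0$ onto $\cH_\alpha$.
 \end{itemize}
 On $\cH_0$ we recover the vacuum representation of $\cA_0$, and the extension is conformal by (H2).
\end{proof}

\section{Classification of two-dimensional extensions}\label{sec:classification}
Throughout this section, $(\cB,U,\Omega)$ is a conformal extension of $\cA_0$ whose representation $\tau$ has the form \eqref{eq:tau}.
No condition is imposed on the multiplicities or on the set of charges
\[
 Q:=\{\lambda\in\frh:\cK_\lambda\neq0\}.
\]
By Section \ref{sec:extensions}, $U$ is the representation of (H2), so Lemma \ref{lm:covariance} applies.
By (H3) and the uniqueness of the vacuum, $\cK_0=\bbC\xi_0$ with $\Omega=\Omega_0\otimes\xi_0$.
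We put $\cM:=\cB(D)$. The vector $\Omega$ is cyclic and separating for both $\cM$ and $\cM'$.

The first two lemmas are preparatory, cf.\ \cite[Lemma 5.1 and the proof of Lemma 5.3]{AGT25}.

\begin{lemma}\label{lm:relative}
 For every double cone $O$, the algebras $\cA(O')$ and $\cB(O)$ commute.
 Moreover, $W(f)\cM W(f)^*=\cM$ for all $f\in C^\infty(S^1,\frh)$.
\end{lemma}
\begin{proof}
 Let $O=I_+\times I_-$ and let $f$ be supported in $O'$.
 The M\"obius dilations preserving $I_\pm$ move $\supp f_\pm$ as close as we like to either endpoint of $I_\pm$.
 So there is $\gamma$ with $\gamma O=O$ such that $\gamma f$ is supported in a double cone spacelike to $O$.
 Then $W(\gamma f)$ commutes with $\cB(O)$, and by covariance so does $W(f)$.

 Now let $f$ be arbitrary and $\overline O\subset D$. Write $f=f_1+f_2$ with $f_1$ supported in $D$ and $f_2$ in $O'$.
 Then $\Ad W(f)(\cB(O))=\Ad W(f_1)(\cB(O))\subset\cM$.
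 These $\cB(O)$ generate $\cM$, because each $x\in\cM$ is the weak limit of $\Ad U(\gamma_n)(x)$
 for M\"obius transformations $\gamma_n\to\id$ with $\gamma_n\overline D\subset D$.
 Thus $\Ad W(f)(\cM)\subset\cM$, and replacing $f$ by $-f$ gives equality.
\end{proof}

Let $P_\lambda$ be the projection onto $\cH_\lambda$. The component of charge $\alpha$ of a bounded operator $x$ on $\cH$ is
$x_\alpha:=\sum_\lambda P_{\lambda+\alpha}xP_\lambda$.

\begin{lemma}\label{lm:components}
 Let $x$ be a bounded operator on $\cH$.
 \begin{enumerate}[(i)]
  \item If $x\in\cM$, then all $x_\alpha$ lie in $\cM$, and $x_0\in\cA(D)$.
  \item If $x\in\cM'$, then $x_0\in\cA(D')=\cA_0(D')\otimes\one$.
  \item The operator $x$ belongs to the von Neumann algebra generated by the $x_\alpha$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 (i) For constant $s\in\frh$ we have $W(s)=\sum_\lambda\rme^{\rmi(\lambda,s)}P_\lambda$.
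 The averages of $\rme^{-\rmi(\alpha,s)}W(s)xW(s)^*$ over the balls $\|s\|\le r$ have norm at most $\|x\|$.
 They converge weakly to $x_\alpha$ as $r\to\infty$, as one sees on matrix elements between $\cH_\lambda$ and $\cH_\mu$.
 So $x_\alpha\in\cM$ by Lemma \ref{lm:relative}.
 In particular $x_0$ commutes with $\cA(D')$, and by Haag duality its restriction $a$ to $\cH_0\cong\cF$ lies in $\cA_0(D)$.
 The operator $x_0-\tau(a)\in\cM$ annihilates $\Omega$, hence it is zero.

 (ii) Repeat the proof of (i) with $(\cM',D')$ in place of $(\cM,D)$.

 (iii) For $\Psi\in\cH_\lambda$ and $\Phi\in\cH_\mu$ we have the orthogonal sums $x\Psi=\sum_\alpha x_\alpha\Psi$ and $x^*\Phi=\sum_\alpha(x_\alpha)^*\Phi$.
 If $y$ commutes with all $x_\alpha$, then
 $\langle\Phi,yx\Psi\rangle=\sum_\alpha\langle(x_\alpha)^*\Phi,y\Psi\rangle=\langle\Phi,xy\Psi\rangle$. So $y$ commutes with $x$.
\end{proof}

We now obtain the charged operators from vectors.

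\begin{proposition}\label{pr:statefield}
 For each $\xi\in\cK_\alpha$ there is a unique $c_\xi\in\cM$ such that $c_\xi\Omega=\Omega_0\otimes\xi$.
 It acts only on the factor $\cK$, it has charge $\alpha$, and
 \begin{equation}\label{eq:isometry}
  c_\xi^*c_\eta=\langle\xi,\eta\rangle\one,\qquad \xi,\eta\in\cK_\alpha.
 \end{equation}
\end{proposition}
\begin{proof}
 Uniqueness holds because $\Omega$ is separating. Let $\xi,\eta\in\cK_\alpha$ and $y\in\cM'$.
 By Lemma \ref{lm:components}(ii), $y_0=a\otimes\one$ for some $a$, so
 \[
  \langle\Omega_0\otimes\xi,\,y(\Omega_0\otimes\eta)\rangle
  =\langle\xi,\eta\rangle\langle\Omega_0,a\Omega_0\rangle
  =\langle\xi,\eta\rangle\langle\Omega,y\Omega\rangle.
 \]
 Taking $y=y_1^*y_2$, we see that the formula
 \[
  c_\xi\,y\Omega:=y(\Omega_0\otimes\xi),\qquad y\in\cM',
 \]
 defines bounded operators on $\cH=\overline{\cM'\Omega}$ which satisfy \eqref{eq:isometry}.
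 They commute with $\cM'$, so they belong to $\cM$.

 Letting $y$ run through $\cA_0(D')\otimes\one$, we find by (H1) that $c_\xi(\Phi\otimes\xi_0)=\Phi\otimes\xi$ for all $\Phi\in\cF$.
 By \eqref{eq:W}, the two sides of
 \begin{equation}\label{eq:eigen}
  W(f)c_\xi W(f)^*=\rme^{\rmi(\alpha h,f)}c_\xi,\qquad f\in C^\infty(S^1,\frh),
 \end{equation}
 therefore agree on $\Omega$. Both lie in $\cM$ by Lemma \ref{lm:relative}, so \eqref{eq:eigen} holds.
 For constant $f$, it says that $c_\xi$ has charge $\alpha$.
 Given this, the phases cancel when we insert \eqref{eq:W} in \eqref{eq:eigen}, and $c_\xi$ commutes with every $W_0(f)\otimes\one$.
 By irreducibility, it acts only on $\cK$.
\end{proof}

\begin{theorem}\label{th:classification}
 Let $\cB$ be a conformal extension of $\cA_0$ whose representation $\tau$ is a direct sum of sectors $\sigma_\lambda$,
 and let $Q$ be the set of charges that occur.
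 Then every $\lambda\in Q$ has multiplicity one, $Q$ is an even subgroup of $\frh$,
 and the extension $\cB$ is unitarily equivalent to $\cA_Q$.
 In particular, if $Q$ is discrete, then it is an even lattice.
\end{theorem}
\begin{proof}
 Let $\xi\in\cK_\alpha$ and $\eta\in\cK_\beta$ be unit vectors, and choose $\gamma$ with $D\prec\gamma D$.
 We have $\psi(\alpha H,c_\xi)=c_\xi\in\cB(D)$, and
 $\psi(\gamma(\beta H),c_\eta)\doteq\Ad U(\gamma)(c_\eta)\in\cB(\gamma D)$ by Lemma \ref{lm:covariance}.
 These operators commute by locality, so Lemma \ref{lm:exchange} gives
 \begin{equation}\label{eq:cc}
  c_\xi c_\eta=\rme^{\rmi\pi(\alpha|\beta)}c_\eta c_\xi.
 \end{equation}

 \emph{The charges.}
 Taking $\eta=\xi$ gives $(\alpha|\alpha)\in2\bbZ$, since $c_\xi^2$ is an isometry.
 So $c_\xi$ and $c_\eta$ commute whenever $\beta=\alpha$, and in that case
 \[
  c_\eta=c_\xi^*c_\xi c_\eta=c_\xi^*c_\eta c_\xi=\langle\xi,\eta\rangle c_\xi.
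 \]
 Applying this to $\Omega$ shows that $\dim\cK_\alpha=1$.
 For arbitrary $\alpha,\beta\in Q$, the vector $c_\xi\eta\in\cK_{\alpha+\beta}$ is non-zero because $c_\xi$ is an isometry,
 and $c_\xi^*\xi_0\in\cK_{-\alpha}$ is non-zero because $\Omega$ is separating.
 Thus $Q$ is an even subgroup. The isometry $c_\xi$ maps each line $\cK_\lambda$, $\lambda\in Q$, onto $\cK_{\lambda+\alpha}$, so it is unitary.

 \emph{The phases.}
 By uniqueness in Proposition \ref{pr:statefield}, $c_\xi$ is linear in $\xi$, $c_{\xi_0}=\one$, and
 $c_\xi c_\eta$ and $c_\xi^*$ are the operators associated with $c_\xi\eta$ and $c_\xi^*\xi_0$.
 Hence the unitaries $c_\xi\otimes e_\alpha$ on $\cK\otimes\ell^2(Q)$, with $\alpha\in Q$ and $\xi\in\cK_\alpha$ a unit vector, form a group.
 It is abelian by \eqref{eq:e} and \eqref{eq:cc}, and it maps onto $Q$ with kernel the circle group $\bbT$.
 A divisible subgroup of an abelian group is a direct summand, so this map has a homomorphic section $\alpha\mapsto c_{\xi_\alpha}\otimes e_\alpha$.
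 (At $\alpha=0$ it gives back the vector $\xi_0$.) By \eqref{eq:e}, this means
 \[
  c_{\xi_\alpha}c_{\xi_\lambda}=\epsilon(\alpha,\lambda)c_{\xi_{\alpha+\lambda}},
  \qquad\text{hence}\qquad
  c_{\xi_\alpha}\xi_\lambda=\epsilon(\alpha,\lambda)\xi_{\alpha+\lambda}.
 \]
 Identify $\cK$ with $\ell^2(Q)$ by $\xi_\lambda\mapsto\delta_\lambda$.
 Then $\tau,U,\Omega$ become those of $\cA_Q$, and $c_{\xi_\alpha}$ becomes $e_\alpha$.

 \emph{The algebras.}
 By \eqref{eq:AQD}, we now have $\cA_Q(D)\subset\cM$. Conversely, let $x\in\cM$.
 If $\alpha\notin Q$, then $x_\alpha\in\cM$ annihilates $\Omega$, so $x_\alpha=0$.
 If $\alpha\in Q$, then $e_\alpha^*x_\alpha\in\cM$ has charge $0$, so it lies in $\cA(D)$ by Lemma \ref{lm:components}(i).
 Thus all $x_\alpha$ belong to $\cA_Q(D)$, and so does $x$ by Lemma \ref{lm:components}(iii).
 We conclude that $\cB(D)=\cA_Q(D)$, and covariance gives $\cB(O)=\cA_Q(O)$ for every double cone $O$.
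\end{proof}

The set $Q$ is the joint point spectrum of the operators $W(s)$, $s\in\frh$, so it is an invariant of the extension.
Theorems \ref{th:construction} and \ref{th:classification} therefore give a bijection between the even subgroups of $\frh$
and the equivalence classes of conformal extensions of the form \eqref{eq:tau}.
Its restriction to discrete $Q$ is the result of \cite{AGT25}.

\begin{example}
 Let $L\subset\bbR^n$ be a positive-definite even lattice and $\Gamma\subset\bbR$ a dense subgroup.
 Take $\frh=\bbR^{n+2}$, with $p$ the projection onto the first $n+1$ coordinates.
 Then $Q=\{(\lambda,t,t):\lambda\in L,\ t\in\Gamma\}$ is even and not discrete.
 For $n=0$ we obtain the nets of \cite[Section 6]{MTW18} and \cite[Example 3.5]{AGT25}, which the classification in \cite{AGT25} does not cover.
 By Theorem \ref{th:classification}, each $\cA_Q$ is the only conformal extension of the form \eqref{eq:tau} with its set of charges.
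\end{example}

{\small
\begin{thebibliography}{CKLW18}

\bibitem[AGT23]{AGT23}
M.~S. Adamo, L.~Giorgetti and Y.~Tanimoto.
Wightman fields for two-dimensional conformal field theories with pointed representation category.
\emph{Comm. Math. Phys.} 404 (2023). arXiv:2301.12310.

\bibitem[AGT25]{AGT25}
M.~S. Adamo, L.~Giorgetti and Y.~Tanimoto.
Rational and non-rational two-dimensional conformal field theories arising from lattices.
arXiv:2506.01008.

\bibitem[Bis12]{Bis12}
M.~Bischoff.
Models in boundary quantum field theory associated with lattices and loop group models.
\emph{Comm. Math. Phys.} 315 (2012). arXiv:1108.4889.

\bibitem[BK24]{BK24}
M.~Bischoff and P.~Karmakar.
Anomalies for conformal nets associated with lattices and $T$-kernels.
arXiv:2406.09667.

\bibitem[BMT88]{BMT88}
D.~Buchholz, G.~Mack and I.~Todorov.
The current algebra on the circle as a germ of local field theories.
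\emph{Nuclear Phys. B Proc. Suppl.} 5B (1988), 20--56.

\bibitem[CKLW18]{CKLW18}
S.~Carpi, Y.~Kawahigashi, R.~Longo and M.~Weiner.
From vertex operator algebras to conformal nets and back.
\emph{Mem. Amer. Math. Soc.} 254 (2018).

\bibitem[DHR69]{DHR69}
S.~Doplicher, R.~Haag and J.~E. Roberts.
Fields, observables and gauge transformations I.
\emph{Comm. Math. Phys.} 13 (1969), 1--23.

\bibitem[DR72]{DR72}
S.~Doplicher and J.~E. Roberts.
Fields, statistics and non-abelian gauge groups.
\emph{Comm. Math. Phys.} 28 (1972), 331--348.

\bibitem[DX06]{DX06}
C.~Dong and F.~Xu.
Conformal nets associated with lattices and their orbifolds.
\emph{Adv. Math.} 206 (2006). arXiv:math/0411499.

\bibitem[GF93]{GF93}
F.~Gabbiani and J.~Fr\"ohlich.
Operator algebras and conformal field theory.
\emph{Comm. Math. Phys.} 155 (1993), 569--640.

\bibitem[Gui21]{Gui21}
B.~Gui.
Categorical extensions of conformal nets.
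\emph{Comm. Math. Phys.} 383 (2021). arXiv:1812.04470.

\bibitem[Kac98]{Kac98}
V.~Kac.
\emph{Vertex algebras for beginners}, second edition.
American Mathematical Society, 1998.

\bibitem[KL04]{KL04}
Y.~Kawahigashi and R.~Longo.
Classification of two-dimensional local conformal nets with $c<1$ and 2-cohomology vanishing for tensor categories.
\emph{Comm. Math. Phys.} 244 (2004), 63--97.

\bibitem[Lic63]{Lic63}
A.~L. Licht.
Strict localization.
\emph{J. Math. Phys.} 4 (1963), 1443--1447.

\bibitem[Mor23]{Mor23}
Y.~Moriwaki.
Two-dimensional conformal field theory, full vertex algebra and current-current deformation.
\emph{Adv. Math.} 427 (2023).

\bibitem[MTW18]{MTW18}
V.~Morinelli, Y.~Tanimoto and M.~Weiner.
Conformal covariance and the split property.
\emph{Comm. Math. Phys.} 357 (2018), 379--406.

\bibitem[Seg81]{Seg81}
G.~Segal.
Unitary representations of some infinite dimensional groups.
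\emph{Comm. Math. Phys.} 80 (1981), 301--342.

\end{thebibliography}
}

\end{document}
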